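\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,width=15cm,top=2.5cm,bottom=2.5cm,includeheadfoot]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Closed nodal surfaces in star-shaped domains]{Failure of Payne's nodal conjecture in star-shaped and mean convex domains}
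\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Payne's conjecture asserts that the nodal set of a second eigenfunction of the Dirichlet Laplacian reaches the boundary. We show that, in every dimension $N\geq3$, it fails in a strictly star-shaped domain with analytic boundary. If $N\geq4$, the domain can also be taken strictly mean convex; in fact the sum of any three principal curvatures can be made positive. The domain is a ball to which a thin conical sheet is attached along a closed curve. The second eigenfunction concentrates in the sheet. We tune the thickness of the sheet so that the restriction of the eigenfunction to the ball, suitably normalized, is almost radial. The same domains give closed nodal surfaces for least energy nodal solutions of the Lane--Emden equation.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec:intro}

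Let $\Omega\subset\R^N$ be a bounded domain and let $\lambda_1(\Omega)<\lambda_2(\Omega)\leq\cdots$ be the eigenvalues of its Dirichlet Laplacian. By Courant's theorem, a nontrivial solution of
\begin{equation}\label{eq:u2}
\begin{cases}
-\Delta u=\lambda_2(\Omega)u,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
has exactly two nodal domains. We say that its nodal set $\{x\in\Omega:u(x)=0\}$ is \emph{closed} if it is a compact subset of $\Omega$. Payne \cite{Payne67} conjectured that this never happens in the plane, and Yau \cite{Yau} raised the question in higher dimensions. Since the conjecture is false in full generality, the problem is to find which geometric assumptions on $\Omega$ rule out a closed nodal set.

The classical positive results involve some form of convexity. Planar domains with symmetries were treated in \cite{Payne73,Lin}, and general convex planar domains by Melas \cite{Melas} and Alessandrini \cite{Ales}. In higher dimensions, Jerison \cite{Jerison} proved the conjecture for long thin convex domains, and Damascelli \cite{Dam} for domains with suitable symmetry and directional convexity.

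In the opposite direction, Lin and Ni \cite{LinNi} gave a counterexample for a Schr\"odinger operator. For the Laplacian, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHN} found a planar counterexample with many holes; the number of holes was reduced to six in \cite{DGH} and to one in \cite{FL}. Fournais \cite{Fournais} extended the construction of \cite{HHN} to all dimensions. The result closest to ours is due to Kennedy \cite{Kennedy}, who modified Fournais' example so as to obtain, for $N\geq3$, an analytic domain homeomorphic to a ball. Thus no topological assumption suffices when $N\geq3$.

To our knowledge, the question remained open for the two usual geometric relaxations of convexity, namely star-shapedness and mean convexity. The construction of \cite{HHN,Fournais} separates a ball from a surrounding shell by a wall with many small openings. Such a wall hides the shell from the center, and smoothing its rims produces large negative curvature. The purpose of this paper is to show that star-shapedness does not suffice for $N\geq3$, and that for $N\geq4$ the two assumptions do not suffice even together.

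Let $\kappa_1\leq\dots\leq\kappa_{N-1}$ denote the principal curvatures of $\partial\Omega$, with the sign which makes them positive for a ball. A smooth domain is \emph{strictly $k$-convex} if $\kappa_1+\dots+\kappa_k>0$ on $\partial\Omega$. This condition becomes weaker as $k$ grows. For $k=1$ it is strong convexity, and for $k=N-1$ it is strict mean convexity.

\begin{Theorem}\label{t:main}
For every $N\geq3$ there exists a bounded domain $\Omega\subset\R^N$ with real analytic boundary such that
\begin{itemize}
\item[i)] $\Omega$ is strictly star-shaped, i.e. $x\cdot\nu(x)>0$ on $\partial\Omega$, where $\nu$ is the outer normal;
\item[ii)] if $N\geq4$, then $\Omega$ is strictly $3$-convex, and in particular strictly mean convex;
\item[iii)] $\lambda_2(\Omega)$ is simple, and the nodal set of the corresponding eigenfunction is a compact hypersurface contained in $\Omega$ and diffeomorphic to $\SN$.
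\end{itemize}
\end{Theorem}

The nodal set can be taken as close as we wish to a round sphere. The theorem says nothing about convex or $2$-convex domains; in particular it does not cover mean convex domains in $\R^3$.

The nonlinear version of Payne's problem concerns the sign-changing solutions of least energy of
\begin{equation}\label{eq:LE}
-\Delta u=|u|^{p-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Their nodal set meets the boundary in balls and annuli, by Aftalion and Pacella \cite{AP}, and in convex planar domains for $p$ close to $2$, by Grumiau and Troestler \cite{GT}.

\begin{Corollary}\label{c:cor}
For every $N\geq3$ there exist a domain as in Theorem \ref{t:main} and $p_0>2$ such that, for all $p\in(2,p_0)$, every least energy sign-changing solution of \eqref{eq:LE} has a closed nodal set.
\end{Corollary}

Let us describe the strategy. As in \cite{HHN,Fournais}, we couple the unit ball $B$ weakly to an outer region whose first eigenvalue lies between $\lambda_1(B)$ and $\lambda_2(B)$. Our outer region is a long truncated cone over a thin tubular neighborhood of a closed curve $\Gamma\subset\SN$. It is connected and entirely visible from the origin. Being essentially two-dimensional, it can be attached to $B$ without losing $3$-convexity, in the spirit of the handle attachments of Lawson and Michelsohn \cite{LM} and Sha \cite{Sha}.

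The second eigenfunction concentrates in the cone and is extremely small in $B$. We normalize its restriction to $B$ and identify the limit as the Poisson integral of a positive measure on the junction. For a single shrinking tube, one-signed singular profiles of this kind were obtained by Felli and Terracini \cite{FT}. Here the main difficulty is that the measure has to be almost uniform on the sphere, whereas it is exponentially sensitive to the thickness of the sheet. We turn this sensitivity to our advantage: it provides the boundary condition for a Knaster--Kuratowski--Mazurkiewicz argument, which selects the right thickness.

The paper is organized as follows. In section \ref{sec:domain} we define a family of domains and compute their curvature. Section \ref{sec:cone} contains spectral estimates on the cross section and in the cone. In section \ref{sec:junction} we study the measure induced on the junction and choose the parameters. In section \ref{sec:asymptotics} we describe the second eigenfunction in the ball and prove Theorem \ref{t:main} and Corollary \ref{c:cor}.

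\section{The domains and their curvature}\label{sec:domain}

We write $B_r$ for the ball of radius $r$ centered at $0$, $B=B_1$, and $x=r\theta$ with $\theta\in\SN$. The normalized surface measure of $\SN$ is denoted by $\sigma$. Throughout the paper we fix
\begin{equation}\label{eq:lambda}
\lambda\in(\lambda_1(B),\lambda_2(B)).
\end{equation}
For a finite measure $\mu$ on $\SN$, let $\mathcal P\mu$ be its Poisson integral for the operator $-\Delta-\lambda$ in $B$, normalized so that $\mathcal P(g\sigma)$ has boundary values $g$. The Poisson kernel is smooth on $B\times\SN$, so weak convergence of measures implies $C^\infty_{\rm loc}(B)$ convergence of their Poisson integrals.

The function $Z=\mathcal P\sigma$ is radial and equals $1$ on $\SN$. By \eqref{eq:lambda}, it is negative for $r<r_1:=\sqrt{\lambda_1(B)/\lambda}$, has a simple zero at $r_1$, and is positive for $r_1<r\leq1$. By the Sobolev inequality, we can fix $r_0\in(r_1,1)$ so close to $1$ that
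\begin{equation}\label{eq:r0}
\lambda\int_E w^2\,dx\leq\frac12\int_{\R^N}|\nabla w|^2\,dx
\quad\text{whenever }w\in H^1(\R^N)\text{ and }|E|\leq2|B\setminus B_{r_0}|.
\end{equation}

Let $\eta>0$. We approximate $\sigma$ weakly by the average of $M$ Dirac masses at distinct points $p_1,\dots,p_M$, and take small pairwise disjoint closed caps $K_i\subset\SN$ centered at $p_i$. In this way we can ensure that
\begin{equation}\label{eq:caps}
\|\mathcal P\mu-Z\|_{C^1(\overline{B_{r_0}})}<\eta
\quad\text{for every probability measure $\mu$ with }\mu(K_1)=\dots=\mu(K_M)=\tfrac1M.
\end{equation}

Let $\Gamma\subset\SN$ be a smooth embedded closed curve through $p_1,\dots,p_M$. We denote by $d(\theta)$ the spherical distance from $\Gamma$ and, near $\Gamma$, by $s(\theta)\in\Gamma$ the nearest point. We choose $\chi_i\in C^\infty(\Gamma;[0,1])$, supported in the interior of $K_i$, with $\chi_i(p_i)=1$. For $t$ in the simplex $T=\{t\in[0,1]^M:\sum_it_i=1\}$, we set
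\[
\rho_t=1+\sum_{i=1}^Mt_i\chi_i\in[1,2],\qquad K(t)=\bigcup_{i:\,t_i>0}K_i .
\]
Let $D_t:\SN\to[0,1)$ be equal to $d(\theta)/\rho_t(s(\theta))$ in a fixed tubular neighborhood of $\Gamma$, and be positive and smooth in $(t,\theta)$ for $\theta\notin\Gamma$.

Let $F:\R\to[1,+\infty)$ be smooth and non-increasing, with $F(z)=e^{-z}$ for $z\leq-1$ and $F(z)=1$ for $z\geq1$. Since $FF''-(F')^2$ has compact support, we can fix $L\geq1$ such that
\begin{equation}\label{eq:L}
4\big(FF''-(F')^2\big)<L^2\quad\text{in }\R .
\end{equation}
For small $\e>0$ and for $R\in[3,+\infty]$, we define
\begin{equation}\label{eq:Omega}
W_\e(r)=\e F\Big(\frac{r-1}{L\e}+\log\e\Big),\qquad
\Omega_R=\Omega_R^{\e,t}=\{r\theta:\ 0\leq r<R,\ D_t(\theta)<W_\e(r)\}.
\end{equation}
Since $W_\e$ is non-increasing, $\Omega_R$ is star-shaped. Since $W_\e\geq1$ on $[0,1]$, it contains $\overline B$. For
\[
r\geq r_\e:=1+L\e\big(1+\log\tfrac1\e\big)
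\]
it coincides with the truncated cone over
\[
\omega=\omega^{\e,t}=\{\theta\in\SN:\ d(\theta)<\e\rho_t(s(\theta))\}.
\]

From now on, $c$ and $C$ denote positive constants independent of $\e$ and $t$. All statements are meant for $\e$ sufficiently small, uniformly in $t\in T$. Functions are extended by zero across Dirichlet boundaries.

\begin{Lemma}\label{l:inner}
\
\begin{itemize}
\item[i)] $|\Omega_4\setminus B|\leq C\e$.
\item[ii)] For every $w\in H^1_0(\Omega_3)$ there holds $\int_{\SN}w^2\,d\sigma\leq C\e^{1/N}\int_{\Omega_3}|\nabla w|^2\,dx$.
\item[iii)] For every $j$, $\lambda_j(\Omega_3)\to\lambda_j(B)$ as $\e\to0^+$. The same is true for the eigenvalues of $\Omega_4$ with the Neumann condition on $\{r=4\}$ and the Dirichlet condition elsewhere.
\end{itemize}
\end{Lemma}
\begin{pf}
If $D_t(\theta)>e\e$, the ray of direction $\theta$ leaves $\Omega_\infty$ at $r=1+L\e\log(1/D_t(\theta))$. The functions $\log D_t$ are bounded in $L^1(\SN)$, and the remaining directions have measure at most $C\e^{N-2}$. This proves i).

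Integrating along rays, we bound $\int_{\SN}w^2\,d\sigma$ by $C\|w\|_{L^2(\Omega_3\setminus B)}\|\nabla w\|_{L^2}$. Hence ii) follows from i) and the H\"older and Sobolev inequalities.

The eigenvalues in iii) are at most $\lambda_j(B)$. The corresponding normalized eigenfunctions are therefore bounded in $H^1(B_4)$ and precompact in $L^2(B_4)$. By i), their limits vanish a.e. outside $B$ and so belong to $H^1_0(B)$. The min-max principle gives the conclusion.
\end{pf}

In view of \eqref{eq:lambda}, part iii) implies that the resolvent of the Dirichlet problem satisfies
\begin{equation}\label{eq:res}
\mathcal R:=(-\Delta-\lambda)^{-1}:H^{-1}(\Omega_3)\to H^1_0(\Omega_3),\qquad\|\mathcal R\|\leq C .
\end{equation}

The boundary of $\Omega_\infty$ is smooth. Indeed, at a boundary point where $W_\e'=0$ we have $D_t\leq e\e$, and hence $\nabla D_t\neq0$.

\begin{Lemma}\label{l:curv}
If $N\geq4$, then $\Omega_\infty$ is strictly $3$-convex.
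\end{Lemma}
\begin{pf}
Let $A>2e$ be a constant to be chosen. We first consider boundary points with $d\geq A\e$. Near such a point $1<r<2$, and $\Omega_\infty=\{\varrho<0\}$ with
\[
\varrho=r-1+L\e\log D_t(\theta).
\]
We have to show that the trace of $\nabla^2\varrho$ on every $3$-dimensional subspace $V$ of the tangent space is positive. We have $\tr_V\nabla^2r\geq2/r\geq1$. Outside the tubular neighborhood of $\Gamma$, the Hessian of $\log D_t$ is bounded, and the claim follows.

Inside that neighborhood, let $n$ be the unit vector in the direction of $\nabla d$. Let $\Pi$ be the orthogonal projection onto the tangent space of the $(N-3)$-dimensional sphere on which $r$, $s$ and $d$ are constant. The spherical Hessian of $d$ is $\Pi/d+O(1)$, so that
\[
\nabla^2\log D_t=\frac{\Pi-n\otimes n}{r^2d^2}+O\Big(\frac1d\Big).
\]
The range of $\Pi$ is tangent to $\partial\Omega_\infty$ and has codimension two in the tangent space. It therefore contains a unit vector of $V$, whence $\tr_V\Pi\geq1\geq\tr_V(n\otimes n)$. Consequently
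\[
\tr_V\nabla^2\varrho\geq1-\frac{CL\e}{d}\geq1-\frac{CL}{A},
\]
with $C$ independent of $A$. We fix $A$ so that this quantity is positive.

Next we consider boundary points with $d\leq A\e$ and $r\leq r_\e$. There the argument of $F$ in \eqref{eq:Omega} ranges in a bounded interval. We dilate by $1/\e$ around any sequence of such points, with $\e\to0^+$. Up to a subsequence and to rigid motions, the dilated domains converge smoothly on compact sets to
\[
\{(\xi,\zeta,y)\in\R\times\R\times\R^{N-2}:\ |y|<q(\zeta)\},\qquad q(\zeta)=\rho F(\zeta/L),
\]
for some constant $\rho\in[1,2]$. The principal curvatures of this domain are
\[
0,\qquad-\frac{q''}{(1+(q')^2)^{3/2}},\qquad\frac1{q\,(1+(q')^2)^{1/2}},
\]
the last one with multiplicity $N-3\geq1$. By \eqref{eq:L} we have $qq''<1+(q')^2$, so the sum of any three of them is positive. By compactness, the same holds at the points under consideration when $\e$ is small.

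Finally, $\Omega_\infty$ is conical for $r\geq r_\e$, and there the conclusion follows by scaling from the case $r=r_\e$.
\end{pf}

It remains to round the convex edge of $\Omega_R$ at $r=R$.

\begin{Lemma}\label{l:smooth}
For fixed $\e$, $t$ and $R<+\infty$, there exist domains $\Omega^j\subset\Omega_R$ with analytic boundary, satisfying i) and ii) of Theorem \ref{t:main}, such that every compact subset of $\Omega_R$ lies in $\Omega^j$ for $j$ large.
\end{Lemma}
\begin{pf}
Let $\varrho_1=e^{b(D_t-W_\e)}-1$ with $b>0$, and $\varrho_2=|x|^2-R^2$. For a subspace $V\subset\R^N$, the trace $\tr_V\nabla^2\varrho_1$ is a positive multiple of
\[
\tr_V\nabla^2(D_t-W_\e)+b\,\big|\nabla(D_t-W_\e)|_V\big|^2 .
\]
Suppose that $N\geq4$. By Lemma \ref{l:curv} and compactness, for $b$ large this is positive for every $3$-dimensional $V$, at all points near $\partial\Omega_\infty\cap\overline{B_R}$.

Let $m_j$ be a regularized maximum: a smooth convex function on $\R^2$, non-decreasing in each variable, with $\max\leq m_j\leq\max+1/j$, which equals $\max$ when its arguments differ by more than $1/j$. We consider
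\[
\varrho=m_j(\varrho_1,\varrho_2)+|x|^2/j .
\]
For $j$ large, $\varrho$ is negative near the origin. Near its zero set it depends on $\varrho_1$ only where $\varrho_1$ is close to $0$, so it is smooth there. We have $\partial_r\varrho>0$, because $\varrho_1$ and $\varrho_2$ are non-decreasing in $r$. If $N\geq4$, convexity and monotonicity of $m_j$ give $\tr_V\nabla^2\varrho>0$ on $\{\varrho=0\}$ for every $3$-dimensional $V$.

Thus the sets $\{\varrho<0\}$ have all the required properties except analyticity. Their boundaries are radial graphs, and it is enough to approximate their radial functions in $C^2(\SN)$ by polynomials.
\end{pf}

\section{Estimates in the cone}\label{sec:cone}

Let $\nu_1<\nu_2$ be the first two Dirichlet eigenvalues of $-\Delta_{\SN}$ in $\omega$. Let $\psi>0$ and $\psi_2$ be corresponding eigenfunctions, normalized in $L^2(\omega)$. The following lemma bounds the spectral gap from below and shows that $\psi$ lives where $\omega$ has been widened.

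\begin{Lemma}\label{l:section}
\
\begin{itemize}
\item[i)] $c\e^{-2}\leq\nu_1<\nu_2\leq C\e^{-2}$.
\item[ii)] $\psi\geq c$ on some cap of radius $c\e$ centered at a point of $\Gamma$.
\item[iii)] $\nu_2-\nu_1\geq e^{-C/\e}$.
\item[iv)] $\|\psi\|_{L^2(\omega\setminus K(t))}\leq e^{-c/\e}$.
\end{itemize}
\end{Lemma}
\begin{pf}
In Fermi coordinates, $\omega=\{(s,y)\in\Gamma\times\R^{N-2}:|y|<\e\rho_t(s)\}$, and the metric agrees with $ds^2+|dy|^2$ up to a factor $1+O(\e)$. Let $\Lambda$ be the first Dirichlet eigenvalue of the unit ball of $\R^{N-2}$. The Poincar\'e inequality on the sections $\{s={\rm const}\}$ gives
\begin{equation}\label{eq:transv}
\int_\omega|\nabla w|^2\,d\sigma\geq(1-C\e)\frac{\Lambda}{\e^2}\int_\omega\frac{w^2}{\rho_t^2}\,d\sigma
\quad\text{for all }w\in H^1_0(\omega).
\end{equation}
Since some $t_i$ is at least $1/M$, we have $\rho_t\geq1+\frac1{2M}$ on an arc of length at least $c$. Using test functions with separated variables over that arc, we obtain
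\begin{equation}\label{eq:nu}
\nu_1<\nu_2\leq(1-c)\Lambda\e^{-2}.
\end{equation}
This proves i).

For $\kappa\in(0,1/2)$ let $\omega'=\{|y|<(1-\kappa)\e\rho_t(s)\}$. Then
\[
\int_{\omega\setminus\omega'}w^2\,d\sigma\leq C\kappa^2\e^2\int_\omega|\nabla w|^2\,d\sigma\quad\text{for all }w\in H^1_0(\omega).
\]
By i), we can fix $\kappa$, independently of $\e$ and $t$, so that
\begin{equation}\label{eq:half}
\int_{\omega'}w^2\,d\sigma\geq\frac12\int_\omega w^2\,d\sigma\quad\text{for all }w\in\operatorname{span}\{\psi,\psi_2\}.
\end{equation}
In particular $\sup_{\omega'}\psi\geq c$. By i), the Harnack inequality holds for $\psi$ with a uniform constant on balls of radius $c\e$ centered in $\omega'$. A chain of boundedly many such balls gives ii). Chains of at most $C/\e$ balls give $\psi\geq e^{-C/\e}$ in $\omega'$. Moreover $\psi\leq\e^{-C}$, by local elliptic estimates.

The set $\omega'$ is uniformly bi-Lipschitz equivalent to the product of $\Gamma$ with a ball of radius $\e$, so its Poincar\'e--Wirtinger constant is bounded. Let $a$ be the mean value of $\psi_2/\psi$ over $\omega'$. The ground state representation yields
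\[
\nu_2-\nu_1\geq\int_{\omega'}\psi^2\Big|\nabla\frac{\psi_2}{\psi}\Big|^2d\sigma
\geq e^{-C/\e}\int_{\omega'}(\psi_2-a\psi)^2\,d\sigma ,
\]
and iii) follows from \eqref{eq:half}.

To prove iv) we use an Agmon weight \cite{Agmon}. Let $E=\bigcup_{t_i>0}\supp\chi_i\subset\Gamma$ and $g=e^{\alpha\dist(s,E)/\e}-1$, with $\alpha>0$. Since $g=0$ wherever $\rho_t\neq1$, from \eqref{eq:transv} and \eqref{eq:nu} we get
\[
\frac c{\e^2}\int_\omega g^2\psi^2\,d\sigma\leq\int_\omega\big(|\nabla(g\psi)|^2-\nu_1g^2\psi^2\big)d\sigma
=\int_\omega|\nabla g|^2\psi^2\,d\sigma\leq\frac{2\alpha^2}{\e^2}\int_\omega(g+1)^2\psi^2\,d\sigma .
\]
For $\alpha$ small and fixed, it follows that $\int_\omega g^2\psi^2\,d\sigma\leq C$. As $\dist(s,E)\geq c$ in $\omega\setminus K(t)$, the proof is complete.
\end{pf}

We now choose the length of the cone. The first Dirichlet eigenvalue of
\[
\mathcal C=\{r\theta:\ 4<r<R,\ \theta\in\omega\}
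\]
decreases continuously from $+\infty$ to $0$ as $R$ ranges in $(4,+\infty)$. Henceforth $R=R(\e,t)$ is the value for which
\begin{equation}\label{eq:R}
\lambda_1(\mathcal C)=\lambda .
\end{equation}
We have $\nu_1R^{-2}\leq\lambda_1(\mathcal C)$, so $R$ is large. A test function supported in $\{R/2<r<R\}$ gives $\lambda_1(\mathcal C)\leq C\nu_1R^{-2}$. Hence
\begin{equation}\label{eq:Rsize}
\sqrt{\nu_1/\lambda}\leq R\leq C/\e .
\end{equation}
Let $\mathcal H$ be the space of functions in $H^1(\mathcal C)$ which vanish on $\partial\mathcal C\setminus\{r=4\}$. Let $\mathcal H^\perp$ be the subspace of those which are orthogonal to $\psi$ on almost every section $\{r={\rm const}\}$.

The next lemma rests on the fact that the cone is coupled to the ball with strength at most $\e^{c/\e}$, which is much smaller than the gap in Lemma \ref{l:section} iii).

\begin{Lemma}\label{l:spectrum}
The eigenvalue $\lambda_2(\Omega_R)$ is simple, and
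\begin{equation}\label{eq:l2}
0\leq\lambda-\lambda_2(\Omega_R)\leq\e^{c/\e}.
\end{equation}
Furthermore
\begin{equation}\label{eq:pos}
\int_{\mathcal C}\big(|\nabla w|^2-\lambda w^2\big)dx>0\quad\text{for all }w\in\mathcal H^\perp\setminus\{0\}.
\end{equation}
\end{Lemma}
\begin{pf}
Let $\lambda'<\lambda$ be the first eigenvalue of the Dirichlet integral on $\mathcal H$. Its normalized positive eigenfunction has the form $f(r)\psi(\theta)$, where
\[
(r^{N-1}f')'=\Big(\frac{\nu_1}{r^2}-\lambda'\Big)r^{N-1}f,\qquad f'(4)=0,\quad f(R)=0 .
\]
Let $r_*=\sqrt{\nu_1/(2\lambda)}$, so that $c/\e\leq r_*<R$. In $(4,r_*)$ we have $(r^{N-1}f')'\geq\frac{\nu_1}2r^{N-3}f$. Hence $f$ is increasing there, and comparison with the Euler equation gives
\[
f(r)\geq\tfrac12f(5)\,(r/5)^\gamma\quad\text{in }(5,r_*),
\]
where $\gamma\geq c/\e$ solves $\gamma(\gamma+N-2)=\nu_1/2$. The normalization then forces $f(5)\leq\e^{c/\e}$. Using $\min\{r-4,1\}f\psi$ as a test function for \eqref{eq:R}, we obtain
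\begin{equation}\label{eq:lprime}
\lambda-\lambda'\leq Cf(5)^2\leq\e^{c/\e}.
\end{equation}

By separation of variables, the Rayleigh quotient on $\mathcal H^\perp$ is at least $\lambda'+(\nu_2-\nu_1)R^{-2}$. This exceeds $\lambda$, by \eqref{eq:Rsize}, \eqref{eq:lprime} and Lemma \ref{l:section} iii). Thus \eqref{eq:pos} holds. The second eigenvalue of the above radial problem also exceeds $\lambda$, by \eqref{eq:R} and the strict interlacing of Sturm--Liouville eigenvalues under a change of one boundary condition. Therefore $\lambda'$ is the only eigenvalue on $\mathcal H$ in $[0,\lambda]$.

Let us cut $\Omega_R$ along $\{r=4\}$ and impose the Neumann condition on both sides. By Lemma \ref{l:inner} iii), the resulting problem has exactly two eigenvalues in $[0,\lambda]$. The smaller one tends to $\lambda_1(B)$ and the larger one is $\lambda'$. Hence $\lambda_2(\Omega_R)\geq\lambda'$ and $\lambda_3(\Omega_R)>\lambda$. On the other hand $\lambda_2(\Omega_R)\leq\lambda$, because $\Omega_R$ contains the disjoint domains $B$ and $\mathcal C$.
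\end{pf}

\section{The measure at the junction}\label{sec:junction}

In this section we study a positive function which models the influence of the cone on the ball. Let
\[
\mathcal L=-\Delta-\lambda\one_{\{r>r_0\}},\qquad S(r\theta)=\one_{(r_\e,r_\e+\e)}(r)\,\psi(\theta).
\]
By \eqref{eq:r0} and Lemma \ref{l:inner} i), $\mathcal L$ is uniformly coercive on $H^1_0(\Omega_3)$, and so it satisfies the maximum principle. Hence the solution $H\in H^1_0(\Omega_3)$ of $\mathcal LH=S$ is positive and superharmonic. We define
\begin{equation}\label{eq:mu}
m=\int_{\SN}H\,d\sigma,\qquad h=\frac Hm,\qquad\mu_{\e,t}=\big(h|_{\SN}\big)\,\sigma .
\end{equation}
Then $\mu_{\e,t}$ is a probability measure.

For fixed $\e$, this measure is weakly continuous in $t$. Indeed, $\Omega_3^{\e,t}$ and $\omega^{\e,t}$ vary continuously by bi-Lipschitz deformations and $\nu_1$ is simple. Therefore $S$ varies continuously in $L^2(\R^N)$, and $H$ in $H^1(\R^N)$.

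The spherical mean of $h$ in $B$ is the radial solution of $\mathcal Lw=0$ which equals $1$ on $\SN$, so it does not depend on $\e$ and $t$. Together with the Harnack inequality, this gives
\begin{equation}\label{eq:hbound}
\int_Bh\,dx\leq C,\qquad\sup_{B_{r_0}}h\leq C .
\end{equation}

\begin{Lemma}\label{l:m}
There holds $m\geq\e^C$.
\end{Lemma}
\begin{pf}
Let $\theta_0\in\Gamma$ be the center of the cap in Lemma \ref{l:section} ii). Then $-\Delta H\geq c$ in a ball of radius $c\e$ centered at $(r_\e+\e/2)\theta_0$. Hence $H\geq c\e^2$ in the concentric ball of half the radius.

From \eqref{eq:Omega} we have $W_\e(r_\e-\tau)\geq c(\e+\tau)$ for $0\leq\tau\leq r_\e$. Therefore the point $(r_\e-\tau)\theta_0$ has distance at least $c(\e+\tau)$ from $\partial\Omega_3$. We can thus join the above ball to the origin by a Harnack chain of at most $C\log(1/\e)$ balls centered on the ray through $\theta_0$. By the mean value inequality for nonnegative superharmonic functions, the lower bound for $H$ loses a fixed factor at each step. Hence $H(0)\geq\e^C$, and we conclude by \eqref{eq:hbound}.
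\end{pf}

\begin{Lemma}\label{l:support}
Let $K$ be a union of some of the caps $K_i$. Let $\e_n\to0^+$ and $t^n\in T$ with $K(t^n)\subset K$. Then every weak limit point of $\mu_{\e_n,t^n}$ is supported in $K$.
\end{Lemma}
\begin{pf}
We omit the index $n$. We write $h=h_1+h_2$, where $h_1,h_2\in H^1_0(\Omega_3)$ are the nonnegative solutions of
\[
\mathcal Lh_1=\frac1m\,S\,\one_{\{\theta\in K\}},\qquad\mathcal Lh_2=\frac1m\,S\,\one_{\{\theta\notin K\}} .
\]
Lemmas \ref{l:section} iv) and \ref{l:m} give $\|h_1\|_{H^1}\leq\e^{-C}$ and $\|h_2\|_{H^1}\leq\e^{-C}e^{-c/\e}$. In particular $h_2$ does not contribute to the limit.

Let $\theta_0\in\SN\setminus K$, and let $U_a$ denote the ball of $\R^N$ with center $\theta_0$ and radius $a$. We fix $a_0>0$ such that $U_{4a_0}$ does not meet the cone over $K$. The zero extension of $h_1$ satisfies $-\Delta h_1\leq\lambda h_1$ in $U_{4a_0}$. Hence, for $0<a<b\leq4a_0$,
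\[
\sup_{U_a}h_1\leq C_{a,b}\int_{U_b}h_1\,dx .
\]
This gives first $\sup_{U_{3a_0}}h_1\leq\e^{-k}$, for some integer $k$ independent of $\e$. Next we split the integral between $B$ and $\Omega_3\setminus B$. Using $h_1\leq h$, \eqref{eq:hbound} and Lemma \ref{l:inner} i), we get
\[
\sup_{U_a}h_1\leq C_{a,b}\Big(1+\e\sup_{U_b}h_1\Big).
\]
Applying this inequality $k$ times, with radii between $2a_0$ and $3a_0$, we obtain $\sup_{U_{2a_0}}h_1\leq C$.

Let $\zeta\in C^\infty_{\rm c}(U_{2a_0})$ be equal to $1$ in $U_{a_0}$. By the Caccioppoli inequality, $\zeta h_1$ is bounded in $H^1_0(\Omega_3)$. By Lemma \ref{l:inner} ii), its trace on $\SN$ tends to $0$ in $L^2$. Thus the limit measure vanishes near $\theta_0$.
\end{pf}

We can now select the thickness of the sheet.

\begin{Proposition}\label{p:tuning}
For every small $\e$ there exists $t^\e\in T$ such that every weak limit point $\mu$ of $\mu_{\e,t^\e}$, as $\e\to0^+$, satisfies $\mu(K_i)=1/M$ for $i=1,\dots,M$.
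\end{Proposition}
\begin{pf}
Let $\beta_1,\dots,\beta_M$ be a continuous partition of unity on $\SN$ with $\beta_i=1$ on $K_i$. For fixed $\e$, the functions $b_i(t)=\int\beta_i\,d\mu_{\e,t}$ are continuous on $T$ and have sum $1$. If $t_i=0$, then $\beta_i$ vanishes on $\bigcup_{j\neq i}K_j\supset K(t)$. Hence, by Lemma \ref{l:support}, for $\e$ small we have
\[
b_i(t)\leq M^{-2}\quad\text{whenever }t_i=0 .
\]
Let $J\subset\{1,\dots,M\}$ and suppose that $t_i=0$ for all $i\notin J$. Then
\[
\sum_{i\in J}b_i(t)\geq1-\frac{M-|J|}{M^2}\geq\frac{|J|}M ,
\]
so that $b_i(t)\geq1/M$ for some $i\in J$.

In other words, the closed sets $T_i=\{t\in T:b_i(t)\geq1/M\}$, $i\in J$, cover the face of $T$ spanned by the vertices in $J$, for every $J$. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, closed sets with this property have a common point $t^\e$. At this point $b_i(t^\e)=1/M$ for all $i$. Every limit point $\mu$ is supported in $\bigcup_iK_i$ by Lemma \ref{l:support}, and therefore $\mu(K_i)=\int\beta_i\,d\mu=1/M$.
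\end{pf}

\section{Asymptotics in the ball}\label{sec:asymptotics}

We now show that $\mu_{\e,t}$ describes the second eigenfunction of $\Omega_R$ inside the ball. Recall that $R$ is given by \eqref{eq:R}.

\begin{Proposition}\label{p:asym}
The second eigenfunction $u_{\e,t}$ of $\Omega_R^{\e,t}$ can be normalized in such a way that
\[
u_{\e,t}-\mathcal P\mu_{\e,t}\to0\quad\text{in }C^1(\overline{B_{r_0}})\quad\text{as }\e\to0^+,
\]
uniformly with respect to $t\in T$.
\end{Proposition}
\begin{pf}
Let $u$ be a second eigenfunction and $\lambda_2=\lambda_2(\Omega_R)$. In the conical region $\{r>r_\e\}$ we write
\[
u=u_1(r)\psi(\theta)+u^\perp,
\]
where $u^\perp$ is orthogonal to $\psi$ on each section. Both terms solve the equation in \eqref{eq:u2}.

We first show that $u^\perp$ decays along the cone. Let $g(r)=e^{\alpha(\min\{r,3\}-r_\e)/\e}-1$, with $\alpha>0$. Testing the equation for $u^\perp$ with $g^2u^\perp$, we obtain
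\[
\int_{\{r>r_\e\}}\big(|\nabla(gu^\perp)|^2-\lambda_2(gu^\perp)^2\big)dx
=\frac{\alpha^2}{\e^2}\int_{\{r_\e<r<3\}}(g+1)^2(u^\perp)^2\,dx .
\]
On the left, the contribution of $\{r>4\}$ is nonnegative, by \eqref{eq:l2} and \eqref{eq:pos}. The contribution of $\{r<4\}$ is at least $c\e^{-2}\int_{\{r_\e<r<4\}}(gu^\perp)^2\,dx$, by Lemma \ref{l:section} i). For $\alpha$ small and fixed, we deduce that
\[
\int_{\{r_\e<r<3\}}(gu^\perp)^2\,dx\leq C\int_{\{r_\e<r<3\}}(u^\perp)^2\,dx .
\]
Since $g\geq e^{c/\e}$ for $r\geq2$, this implies
\begin{equation}\label{eq:perp}
\|u^\perp\|_{L^2(\{2<r<3\})}\leq e^{-c/\e}\,\|u^\perp\|_{L^2(\{r_\e<r<2\})}.
\end{equation}

Next we reduce the problem to $\Omega_3$. Let $f\in C^1([0,3])$ vanish for $r\leq r_\e$ and solve
\[
f''+\frac{N-1}rf'+\Big(\lambda_2-\frac{\nu_1}{r^2}\Big)f=\one_{(r_\e,r_\e+\e)} .
\]
Since $\nu_1>9\lambda_2$, we have $f(3)>0$, and we set $a=u_1(3)/f(3)$. Let $\xi(r)$ be a fixed smooth function, equal to $0$ for $r\leq2$ and to $1$ for $r\geq5/2$. Then
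\[
v:=u-af\psi-\xi u^\perp\in H^1_0(\Omega_3),
\]
and $v=u$ in $B$. Moreover
\[
(-\Delta-\lambda)v=aS+\mathcal E,\qquad
\mathcal E=2\operatorname{div}(u^\perp\nabla\xi)-u^\perp\Delta\xi+(\lambda_2-\lambda)v .
\]
For $r_\e<r<2$, the component of $v$ orthogonal to $\psi$ is $u^\perp$. Hence \eqref{eq:perp} and \eqref{eq:l2} give
\[
\|\mathcal E\|_{H^{-1}(\Omega_3)}\leq e^{-c/\e}\|v\|_{L^2(\Omega_3)} .
\]
By \eqref{eq:res}, it follows that $\|v\|_{H^1}\leq C|a|$, and then that
\[
\|v-a\mathcal RS\|_{H^1}\leq Ce^{-c/\e}|a| .
\]
In particular $a\neq0$, since $u$ is analytic and cannot vanish identically in $B$. We normalize $u$ so that $a=1/m$. By Lemma \ref{l:m},
\begin{equation}\label{eq:v}
\|v-U\|_{H^1}\to0,\qquad\text{where }U:=\frac1m\mathcal RS .
\end{equation}

It remains to identify $U$. Since $(-\Delta-\lambda)h=S/m-\lambda\one_{B_{r_0}}h$, we have
\[
U=h+w,\qquad w=\lambda\mathcal R(\one_{B_{r_0}}h).
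\]
By \eqref{eq:hbound} and \eqref{eq:res}, $w$ is bounded in $H^1_0(\Omega_3)$. Its trace on $\SN$ therefore tends to $0$ in $L^2$, by Lemma \ref{l:inner} ii). As $-\Delta U=\lambda U$ in $B$, we conclude that
\[
U-\mathcal P\mu_{\e,t}=\mathcal P\big((w|_{\SN})\,\sigma\big)\to0\quad\text{locally uniformly in }B .
\]
Together with \eqref{eq:v}, this shows that $u-\mathcal P\mu_{\e,t}\to0$ in $L^2_{\rm loc}(B)$. The functions $\mathcal P\mu_{\e,t}$ are locally uniformly bounded and $\lambda_2\to\lambda$, so interior elliptic estimates give convergence in $C^1(\overline{B_{r_0}})$.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}}
We choose $\eta$ so small that every function at distance less than $\eta$ from $Z$ in $C^1(\overline{B_{r_0}})$ has the following properties: it is negative at $0$, it is positive on $\partial B_{r_0}$, and its zero set in $B_{r_0}$ is a radial graph over $\partial B_{r_1}$ on which the gradient does not vanish.

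By \eqref{eq:caps} and Propositions \ref{p:tuning} and \ref{p:asym}, we can fix $\e$ and $t=t^\e$ such that
\[
\|u_{\e,t}-Z\|_{C^1(\overline{B_{r_0}})}<\eta .
\]
Let $\Omega^j\subset\Omega_R^{\e,t}$ be the domains of Lemma \ref{l:smooth}. By the min-max principle, each eigenvalue of $\Omega^j$ converges to the corresponding eigenvalue of $\Omega_R^{\e,t}$. By Lemma \ref{l:spectrum}, $\lambda_2(\Omega^j)$ is therefore simple for $j$ large. The corresponding eigenfunctions, suitably normalized, converge to $u_{\e,t}$ in $L^2$, and hence in $C^1(\overline{B_{r_0}})$.

We take $\Omega=\Omega^j$ with $j$ large. It satisfies i) and ii), it contains $\overline B$, and its second eigenfunction $u$ is at distance less than $\eta$ from $Z$ in $C^1(\overline{B_{r_0}})$. In particular
\begin{equation}\label{eq:sign}
u(0)<0\qquad\text{and}\qquad u>0\ \text{ on }\partial B_{r_0}.
\end{equation}
By Courant's theorem the set $\{u<0\}$ is connected, so by \eqref{eq:sign} it lies in $B_{r_0}$. Thus $u\geq0$ in $\Omega\setminus B_{r_0}$, and the Strong Maximum Principle gives $u>0$ there. The nodal set of $u$ is therefore the radial graph described above, which proves iii).
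\end{pfn}

\begin{pfn}{Corollary \ref{c:cor}}
Let $\Omega$ and $u$ be as in the previous proof. We use two known facts about least energy sign-changing solutions $u_p$ of \eqref{eq:LE}. First, they have exactly two nodal domains \cite{CCN}. Second, along any sequence $p\to2^+$, the functions $\lambda_2(\Omega)^{-1/(p-2)}u_p$ have a subsequence which converges in $H^1_0(\Omega)$ to a nontrivial solution of \eqref{eq:u2}, see \cite{BBGV}.

By elliptic regularity the convergence is locally uniform. Since $\lambda_2(\Omega)$ is simple, the limit is a nonzero multiple of $u$. Hence, for $p$ close to $2$, either $u_p$ or $-u_p$ satisfies \eqref{eq:sign}. Arguing as above, we conclude that the nodal set of $u_p$ is contained in $B_{r_0}$.
\end{pfn}

\end{document}
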